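\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\pint}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{Supermartingales and the Strong Law of Large Numbers\\ for superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_t)_{t\ge0}$ be a supercritical superdiffusion on a domain $D\subseteq\R^d$ whose mean semigroup is product $L^1$-critical, with growth rate $\lambda$ and ground states $\phi$ and $\tphi$. Eckhoff, Kyprianou and Winkel proved that, under moment conditions,
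\[
e^{-\lambda t}\pint{f,X_t}\to\pint{f,\tphi}\,W_\infty\qquad\text{almost surely and in }L^1,
\]
provided that $X$ has a skeleton and that the skeleton obeys a strong law of its own. We give a short proof which uses neither proviso, and so obtain a stronger theorem. Fluctuations are bounded directly from the log-Laplace equation. Conditional means are controlled by one nonnegative supermartingale, built from a telescoping sum. No spectral gap, mixing rate or bound on the spread of the support is needed.
\end{abstract}

\section{Introduction}

When the mean of a superdiffusion grows at a purely exponential rate, the rescaled process should settle into a random multiple of a deterministic profile. Engl\"ander and Turaev \cite{ET} and Engl\"ander and Winter \cite{EW} proved this in law and in probability. Almost sure convergence on general domains is the main theorem of Eckhoff, Kyprianou and Winkel \cite[Theorem~1.2]{EKW}. Their Strong Law of Large Numbers (SLLN) is conditional: it takes as a hypothesis the strong law for an embedded particle system, the skeleton, and transfers it to the superprocess. The proof combines a skeleton decomposition, a spine decomposition, and estimates for resolvents and hitting times.

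This article proves the same conclusion without these tools and without the hypothesis on the skeleton. About the superprocess we use only its Markov property, its Laplace functional, its mean and the right-continuity of its paths. About the motion we use only the classical ergodic theorem for positive recurrent diffusions and Dynkin's formula. No result of \cite{EKW} is used.

Sections~\ref{sec:model}--\ref{sec:results} contain the model, the assumptions and the results. Earlier work is discussed in Section~\ref{sec:lit}, and the idea of the proof in Section~\ref{sec:outline}.

\subsection{Model and notation}\label{sec:model}

The setting is that of \cite{EKW}. Fix a domain $D\subseteq\R^d$ and $\eta\in(0,1]$. We write $\ell$ for Lebesgue measure, $\M_f(D)$ for the finite Borel measures on $D$, and $\pint{f,\mu}=\int f\,d\mu$. A density in the second argument stands for the corresponding measure. All functions are Borel measurable.

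The \emph{motion} is the diffusion $(\xi;\mathbb{P}_x)$ with generator
\[
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla,
\]
killed at its exit time $\tau_D$ from $D$. Here $a(x)$ is symmetric and positive definite, and the entries of $a$ and $b$ lie in $C^{1,\eta}(D)$, the H\"older condition being local. The \emph{branching mechanism} is $-\beta(x)z+\psi_0(x,z)$, where $\beta\in C^\eta(D)$ is bounded and
\[
\psi_0(x,z)=\alpha(x)z^2+\int_{(0,\infty)}\big(e^{-zy}-1+zy\big)\,\Pi(x,dy),\qquad z\ge0.
\]
The function $\alpha\ge0$ is bounded, and the kernel $\Pi$ satisfies $\sup_x\int(y\wedge y^2)\,\Pi(x,dy)<\infty$. Note that $\psi_0$ is nonnegative and nondecreasing in $z$. Put
\[
S_tf(x)=\mathbb{P}_x\big[e^{\int_0^t\beta(\xi_s)\,ds}f(\xi_t);\,t<\tau_D\big].
\]

The \emph{superdiffusion} $(X;P_\mu)$ is the $\M_f(D)$-valued Markov process such that, for bounded $f\ge0$,
\begin{equation}\label{eq:laplace}
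P_\mu\big[e^{-\pint{f,X_t}}\big]=e^{-\pint{u_f(\cdot,t),\mu}},
\end{equation}
where $u_f$ is the unique nonnegative solution of
\begin{equation}\label{eq:mild}
u_f(\cdot,t)=S_tf-\int_0^tS_v\big[\psi_0(\cdot,u_f(\cdot,t-v))\big]\,dv.
\end{equation}
See \cite{Dyn,Fit} for the construction. As in \cite{EKW}, we take a version for which $t\mapsto\pint{f,X_t}$ is almost surely right-continuous when $f$ is bounded and continuous. We write $\F_t=\sigma(X_s\colon s\le t)$. For every $f\ge0$, the mean is given by \cite[Proposition~2.7]{Fit}
\begin{equation}\label{eq:mean}
P_\mu[\pint{f,X_t}]=\pint{S_tf,\mu}.
\end{equation}

\subsection{Statement of assumptions}\label{sec:ass}

\begin{ass}[Criticality]\label{as:A}
The generalised principal eigenvalue
\[
\lambda:=\inf\big\{l\in\R\colon (L+\beta-l)u=0\text{ for some }0<u\in C^{2,\eta}(D)\big\}
\]
is positive. The operator $L+\beta-\lambda$ is critical: it has no Green's function, but annihilates a positive function $\phi\in C^{2,\eta}(D)$. This ground state $\phi$ and the ground state $\tphi$ of the formal adjoint have an integrable product, and are normalised by $\pint{\phi,\tphi}=1$.
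\end{ass}

\begin{ass}[Moments]\label{as:B}
For some $p\in(1,2]$, the following three functions are bounded on $D$:
\[
\phi\,\alpha,\qquad \phi\int_{(0,1]}y^2\,\Pi(\cdot,dy),\qquad \phi^{p-1}\int_{(1,\infty)}y^p\,\Pi(\cdot,dy).
\]
\end{ass}

Theorem~1.2 of \cite{EKW} has four hypotheses. Its Assumption~2 is our Assumption~\ref{as:A}, and the first three of the five conditions in its Assumption~3 form our Assumption~\ref{as:B}. We drop the other two conditions, as well as its Assumption~1 (existence of a skeleton) and its Assumption~4 (the strong law for the skeleton).

\subsection{Statement of the main results}\label{sec:results}

Let $\M_f^\phi(D)=\{\mu\in\M_f(D)\colon\pint{\phi,\mu}<\infty\}$ and $W_t=e^{-\lambda t}\pint{\phi,X_t}$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:A} and~\ref{as:B} hold, and let $\mu\in\M_f^\phi(D)$. There is a random variable $W_\infty\ge0$ with $P_\mu[W_\infty]=\pint{\phi,\mu}$ for which the convergence
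\begin{equation}\label{eq:main}
\lim_{t\to\infty}e^{-\lambda t}\pint{f,X_t}=\pint{f,\tphi}\,W_\infty
\end{equation}
holds in each of the following senses.
\begin{itemize}
\item[\rm(i)] It holds in $L^1(P_\mu)$ for every $f\ge0$ with $f/\phi$ bounded.
\item[\rm(ii)] There is a measurable set $\Omega_0$ with $P_\mu(\Omega_0)=1$ on which it holds simultaneously for all $\ell$-almost everywhere continuous $f\ge0$ with $f/\phi$ bounded.
\end{itemize}
\end{theorem}

The choice $f=\phi$ shows that $W_\infty=\lim_{t\to\infty}W_t$ is the martingale limit appearing in \cite{EKW}. Thus Theorem~\ref{thm:main} contains Theorem~1.2 of that paper, and also its weak law, Theorem~1.5. Dividing \eqref{eq:main} by its expectation gives the ratio form.

\begin{corollary}\label{cor:ratio}
In the situation of Theorem~\ref{thm:main}, let $\mu\ne0$, and let $f\ge0$ be continuous, compactly supported and not identically zero. Then
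\[
\frac{\pint{f,X_t}}{P_\mu[\pint{f,X_t}]}\to\frac{W_\infty}{\pint{\phi,\mu}}\qquad P_\mu\text{-almost surely and in }L^1(P_\mu).
\]
\end{corollary}

\subsection{Literature review}\label{sec:lit}

Most strong laws in this area follow Asmussen and Hering \cite{AH}. One compares the population at a late time with its conditional mean at an earlier time, shows that the difference vanishes, and then identifies the limit of the conditional mean. We follow this scheme too. Its last step is where additional hypotheses usually enter.

For superprocesses, Chen, Ren and Wang \cite{CRW} use symmetry and a spectral gap, and Liu, Ren and Song \cite{LRS} use intrinsic ultracontractivity. In \cite{EKW} the step is supplied by the assumed strong law for the skeleton. That assumption is checked in examples by the method of Engl\"ander, Harris and Kyprianou \cite{EHK}, which needs a bound on the spread of the particles and uniform mixing over the region they occupy. Among later works, Chen, Ren, Song and Zhang \cite{CRSZ} argue without a skeleton, through martingale measures, but require second moments and a Hilbert--Schmidt mean semigroup, hence a spectral gap. Chen, Ren and Yang \cite{CRY} treat symmetric Hunt motions with a spectral gap under an $L\log L$ condition, and keep the hypothesis on the skeleton. Palau and Yang \cite{PY} treat non-local branching over symmetric motions. The $L\log L$ results of \cite{LRS,CRY} allow heavier tails for $\Pi$ than Assumption~\ref{as:B} does, and we do not recover them.

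The same difficulty arises for particle systems. Jonckheere and Saglietti \cite{JS} obtain almost sure convergence from a geometric Lyapunov function, and Bansaye, Berah and Cloez \cite{BBC} from a rate of convergence in weighted total variation. For countably many types, Andr\'e and Duchamps \cite{AD} use a variance or entropy condition, and leave open whether it can be dispensed with. We know of no earlier proof of \eqref{eq:main} that asks only for positive recurrence of the transformed motion.

Several of our steps have precedents. The use of Doob's inequality between grid points, for the martingale of conditional means, is taken from \cite{EKW}, where it is part of an argument adapted from \cite{LRS}. Test functions on which the semigroup is continuous in supremum norm are used to handle continuous time in \cite{CRSZ}. The passage from countably many test functions to all of them follows \cite{AH} and Chen and Shiozawa \cite{CS}. Adding a summable compensator to produce a supermartingale is the device of Robbins and Siegmund \cite{RS}. In spirit, Proposition~\ref{pro:CE} is close to the principle of Harris and Roberts \cite{HR} that almost sure behaviour of the spine passes to the population. What appears to be new is Lemma~\ref{lem:major}, which shows that the compensator needed here is always summable.

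\subsection{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

Consider the random measure $Y_t=e^{-\lambda t}\phi X_t$. Its mean evolves by an ergodic Markov semigroup $(Q_t)$ with invariant law $\pi$. For $t$ near $2n$, we compare $Y_t(g)$ with its conditional mean $Y_n(Q_{t-n}g)$.

The difference is exponentially small in $L^1$. Since it is centred, only its lower tail has to be bounded, and the Laplace functional does this at once.

The conditional mean differs from $\pi(g)W_n$ by at most $Y_n(d_n)$, where $d_n(x)$ is the largest deviation of $Q_rg(x)$ from $\pi(g)$ over times $r\ge n$. The expectation of $Y_n(d_n)$ tends to zero, but we have no rate, so the Borel--Cantelli lemma is not available. Instead we observe that $Y_n(d_n)$ is almost a supermartingale. Its upward drift is bounded in terms of the nonnegative functions $Q_1d_n-d_{n+1}$, and the $\pi$-integrals of these functions telescope. Hence $Y_n(d_n)$ lies below a true supermartingale that tends to zero.

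For smooth, compactly supported $g$, the resulting estimate covers all large times at once. A separate limit theorem along lattice times is not needed.

\subsection{Overview}

Section~\ref{sec:prelim} collects basic properties and proves the two lemmas on which the argument rests. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:proofs}, Assumptions~\ref{as:A} and~\ref{as:B} are in force. We fix $\mu\in\M_f^\phi(D)$ and put $m=\pint{\phi,\mu}$.

\subsection{Basic properties}

\subsubsection{Product $L^1$-criticality}

Define
\[
Q_tg=e^{-\lambda t}\phi^{-1}S_t[\phi g],\qquad \pi(g)=\pint{\phi g,\tphi}.
\]
We quote the following classical consequences of Assumption~\ref{as:A} from Pinsky \cite[Chapter~4, in particular Theorems~4.3.3, 4.8.6 and~4.9.9]{Pin}. The family $(Q_t)$ is the transition semigroup of the diffusion on $D$ with generator $L^\phi=L+a\frac{\nabla\phi}{\phi}\cdot\nabla$. This diffusion is conservative and positive recurrent, and $\pi$ is its invariant law. For every bounded $g$ and every $x\in D$,
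\begin{equation}\label{eq:erg}
Q_t\one=\one,\qquad \pi(Q_tg)=\pi(g),\qquad \lim_{t\to\infty}Q_tg(x)=\pi(g).
\end{equation}
The first identity says that $S_t\phi=e^{\lambda t}\phi$. If $g\in C_c^\infty(D)$, then $L^\phi g$ is bounded, and Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
\|Q_tg-g\|_\infty\le t\,\|L^\phi g\|_\infty .
\end{equation}

Write
\[
Y_t(g)=e^{-\lambda t}\pint{\phi g,X_t},\qquad\text{so that}\qquad W_t=Y_t(\one).
\]
By \eqref{eq:mean} and the Markov property, for bounded $g$,
\begin{equation}\label{eq:cond}
P_\mu[Y_t(g)\mid\F_s]=Y_s(Q_{t-s}g),\qquad 0\le s\le t.
\end{equation}
In particular, $(W_t)$ is a nonnegative martingale with mean $m$. We define $W_\infty$ as its almost sure, finite limit as $t\to\infty$ through the rationals.

\subsubsection{Moment conditions}

For $v\ge0$ we have $e^{-v}-1+v\le v\wedge v^2\le v^p$. Apply the bound $v^2$ to the part of the integral in $\psi_0$ where $y\le1$, and the bound $v^p$ to the rest. With $K$ the sum of the three suprema in Assumption~\ref{as:B}, this gives
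\begin{equation}\label{eq:psi}
\psi_0(x,z\phi(x))\le Kz^p\phi(x)\qquad\text{for all }x\in D,\ z\in[0,1].
\end{equation}
Assumption~\ref{as:B} enters the proof only through \eqref{eq:psi}.

\subsection{Fluctuations around the conditional mean}

\begin{lemma}\label{lem:fluct}
Let $\gamma=\lambda(1-1/p)$. There is a constant $C<\infty$ such that, for all $g\colon D\to[0,1]$ and $0\le s\le t$,
\[
P_\mu\big[\,|Y_t(g)-Y_s(Q_{t-s}g)|\,\big]\le Ce^{-\gamma s}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $g$ has compact support. Set
\[
r=t-s,\qquad z=e^{-\lambda s/p},\qquad \theta=ze^{\lambda s}=e^{\gamma s},\qquad f=ze^{-\lambda r}\phi g.
\]
Then $f$ is bounded and $\pint{f,X_t}=\theta Y_t(g)$. Since $\psi_0\ge0$, equation \eqref{eq:mild} gives
\[
u_f(\cdot,r-v)\le S_{r-v}f\le ze^{-\lambda v}\phi\qquad\text{for }0\le v\le r.
\]
Insert this bound into \eqref{eq:mild}, and use the monotonicity of $\psi_0$ and \eqref{eq:psi}. With $K_1=K/((p-1)\lambda)$,
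\[
u_f(\cdot,r)\ge S_rf-Kz^p\int_0^re^{-p\lambda v}S_v\phi\,dv\ge z\phi\,Q_rg-K_1z^p\phi .
\]
Let $\Delta=Y_t(g)-Y_s(Q_rg)$. The Markov property, \eqref{eq:laplace} and $z^pe^{\lambda s}=1$ now yield
\[
P_\mu\big[e^{-\theta\Delta}\mid\F_s\big]=\exp\big(\theta Y_s(Q_rg)-\pint{u_f(\cdot,r),X_s}\big)\le e^{K_1W_s}.
\]
The negative part $\Delta^-$ satisfies $e^{\theta\Delta^-}\le1+e^{-\theta\Delta}$, so by Jensen's inequality
\[
\theta\,P_\mu[\Delta^-\mid\F_s]\le\log\big(1+e^{K_1W_s}\big)\le\log2+K_1W_s .
\]
Finally, $\Delta$ is centred by \eqref{eq:cond}. Hence $P_\mu[|\Delta|]=2P_\mu[\Delta^-]\le2(\log2+K_1m)e^{-\gamma s}$.
\end{proof}

\subsection{A superharmonic majorant}

The next lemma does not involve branching.

\begin{lemma}\label{lem:major}
Let $Q$ be a Markov kernel with invariant law $\pi$, and let $1\ge d_0\ge d_1\ge\dots\ge0$ be functions with $d_{n+1}\le Qd_n$ for all $n$. Then there are functions $1\ge h_0\ge h_1\ge\dots$ such that, for all $n$,
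\[
d_n\le h_n,\qquad Qh_{n+1}\le h_n,\qquad \pi(h_n)\le2\pi(d_n).
\]
\end{lemma}

\begin{proof}
Put $\rho_n=Qd_n-d_{n+1}\ge0$ and
\[
H_n=d_n+\sum_{k\ge0}Q^k\rho_{n+k}.
\]
By invariance, $\pi(Q^k\rho_{n+k})=\pi(d_{n+k})-\pi(d_{n+k+1})$. These terms telescope, so $\pi(H_n)\le2\pi(d_n)$. Moreover,
\[
Qd_{n+1}\le Qd_n=d_{n+1}+\rho_n\le d_n+\rho_n,
\]
and therefore
\[
QH_{n+1}=Qd_{n+1}+\sum_{k\ge1}Q^k\rho_{n+k}\le H_n.
\]
Take $h_n=\min\{1,H_0,\dots,H_n\}$. For $j\le n$ we have $H_j\ge d_j\ge d_n$ and $Qh_{n+1}\le QH_{j+1}\le H_j$. Together with $d_n\le1$, $Qh_{n+1}\le1$ and $h_n\le H_n$, this gives the three claims.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In terms of $g=f/\phi$, the convergence \eqref{eq:main} reads $Y_t(g)\to\pi(g)W_\infty$. By scaling, we may assume that $0\le g\le1$.

\subsection{Reduction to a core statement}

\begin{lemma}\label{lem:reduce}
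Suppose that, for each $g\in C_c^\infty(D)$ with $0\le g\le1$,
\begin{equation}\label{eq:core}
\lim_{\Q\ni t\to\infty}Y_t(g)=\pi(g)W_\infty\qquad P_\mu\text{-almost surely.}
\end{equation}
Then Theorem~\ref{thm:main}{\rm(ii)} holds.
\end{lemma}

\begin{proof}
For each pair $U,V$ of finite unions of open balls with rational centres and radii such that $\overline U\subseteq V$ and $\overline V\subseteq D$, choose a smooth function $g$ with $\one_U\le g\le\one_V$. Call this countable family $\G$. For every open $G\subseteq D$, the function $\one_G$ is the pointwise limit of a sequence in $\G$ that is bounded above by $\one_G$.

Choose a measurable set $\Omega_0$ of probability one on which $W_t\to W_\infty<\infty$ through the rationals and, for every $g\in\G$, the map $t\mapsto Y_t(g)$ is right-continuous and satisfies \eqref{eq:core}. We work on $\Omega_0$. By right-continuity, \eqref{eq:core} holds through the reals for $g\in\G$. Hence
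\[
\liminf_{t\to\infty}Y_t(\one_G)\ge\pi(\one_G)W_\infty\qquad\text{for every open }G\subseteq D.
\]
Right-continuity also gives $W_t=\sup_{g\in\G}Y_t(g)\le\sup_{q\in\Q,\,q>t}W_q$, and so $\limsup_{t\to\infty}W_t\le W_\infty$. Thus the total mass of $Y_t$ converges to that of $W_\infty\pi$. By the portmanteau theorem, $Y_t(g)\to\pi(g)W_\infty$ for every bounded $g$ that is continuous $\pi$-almost everywhere. This applies to $g=f/\phi$, because $\phi$ is continuous and positive and $\pi\ll\ell$.
\end{proof}

\subsection{Convergence in $L^1(P_\mu)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
Lemma~\ref{lem:fluct} with $g=\one$ and Fatou's lemma give $P_\mu[|W_\infty-W_s|]\le Ce^{-\gamma s}$. In particular, $P_\mu[W_\infty]=m$. For $g\colon D\to[0,1]$ and $s\le t$, a second application of Lemma~\ref{lem:fluct} gives
\[
P_\mu\big[\,|Y_t(g)-\pi(g)W_\infty|\,\big]\le2Ce^{-\gamma s}+P_\mu\big[Y_s\big(|Q_{t-s}g-\pi(g)|\big)\big].
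\]
For fixed $s$, the last term tends to zero as $t\to\infty$, by \eqref{eq:erg} and dominated convergence. Now let $s\to\infty$.
\end{proof}

\subsection{Asymptotics for the conditional mean}

\begin{proposition}\label{pro:CE}
Let $g\colon D\to[0,1]$, and for integers $n\ge0$ put
\[
d_n(x)=\sup_{r\in\Q,\ r\ge n}|Q_rg(x)-\pi(g)|.
\]
Then $Y_n(d_n)\to0$ $P_\mu$-almost surely.
\end{proposition}

\begin{proof}
The functions $d_n$ are measurable and take values in $[0,1]$. By \eqref{eq:erg} they decrease to zero pointwise, so $\pi(d_n)\to0$. For rational $r\ge n$,
\[
|Q_{r+1}g-\pi(g)|=\big|Q_1\big(Q_rg-\pi(g)\big)\big|\le Q_1d_n,
\]
and hence $d_{n+1}\le Q_1d_n$. Let $(h_n)$ be given by Lemma~\ref{lem:major} with $Q=Q_1$. By \eqref{eq:cond},
\[
P_\mu[Y_{n+1}(h_{n+1})\mid\F_n]=Y_n(Q_1h_{n+1})\le Y_n(h_n).
\]
So $(Y_n(h_n))$ is a nonnegative supermartingale, and converges almost surely. For fixed $k$, we have $h_n\le h_k$ when $n\ge k$. Thus \eqref{eq:cond} and \eqref{eq:erg} give
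\[
\limsup_{n\to\infty}P_\mu[Y_n(h_n)]\le\lim_{n\to\infty}\pint{\phi\,Q_nh_k,\mu}=m\,\pi(h_k)\le2m\,\pi(d_k).
\]
Let $k\to\infty$. By Fatou's lemma, the almost sure limit of $Y_n(h_n)$ is zero. Since $0\le d_n\le h_n$, the claim follows.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
By Lemma~\ref{lem:reduce}, it is enough to prove \eqref{eq:core} for a fixed $g\in C_c^\infty(D)$ with $0\le g\le1$. For $n\ge1$, let
\[
\mathbb{T}_n=\{2n+j/n\colon j=0,1,\dots,2n\}
\]
be the grid of mesh $1/n$ in $[2n,2n+2]$. For $T\in\mathbb{T}_n$, \eqref{eq:cond} shows that
\[
M_t^{n,T}=Y_t(Q_{T-t}g)-Y_n(Q_{T-n}g),\qquad t\in[n,T],
\]
is a martingale, and $P_\mu[|M_T^{n,T}|]\le Ce^{-\gamma n}$ by Lemma~\ref{lem:fluct}. Let $R_n$ be the supremum of $|M_t^{n,T}|$ over $T\in\mathbb{T}_n$ and rational $t\in[n,T]$. Doob's maximal inequality and a union bound give
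\[
P_\mu(R_n>1/n)\le(2n+1)\,n\,Ce^{-\gamma n}.
\]
By the Borel--Cantelli lemma, $R_n\to0$ almost surely.

Given a rational $t\ge2$, put $n=\lfloor t/2\rfloor$, and let $T$ be the first point of $\mathbb{T}_n$ with $T\ge t$. Then
\[
Y_t(g)-\pi(g)W_n=Y_t(g-Q_{T-t}g)+M_t^{n,T}+Y_n\big(Q_{T-n}g-\pi(g)\big).
\]
Here $T-t\le1/n$, while $T-n$ is rational and at least $n$. By \eqref{eq:dynkin} and the definition of $d_n$,
\[
|Y_t(g)-\pi(g)W_n|\le\frac{\|L^\phi g\|_\infty}{n}\,W_t+R_n+Y_n(d_n).
\]
Let $t\to\infty$ through the rationals. Almost surely, $W_t$ and $W_n$ tend to $W_\infty<\infty$, and the right-hand side tends to zero by Proposition~\ref{pro:CE}. This proves \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The function $f/\phi$ is bounded and continuous, so both parts of Theorem~\ref{thm:main} apply. Part~(i) gives $e^{-\lambda t}P_\mu[\pint{f,X_t}]\to\pint{f,\tphi}\,m>0$. Divide \eqref{eq:main} by this limit relation.
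\end{proof}

\section{Examples}\label{sec:examples}

To apply Theorem~\ref{thm:main}, one only has to identify the ground states and check Assumption~\ref{as:B}.

\subsection{Spatially independent branching mechanisms}

\begin{example}[Positive recurrent motions]
Let $\xi$ be any positive recurrent diffusion as in Section~\ref{sec:model}, with invariant probability density $\tphi$. Let $\beta>0$, $\alpha$ and $\Pi$ be independent of $x$, with $\int_{(1,\infty)}y^p\,\Pi(dy)<\infty$ for some $p\in(1,2]$. Recurrence means that $L$ is critical with ground state $\one$, so Assumptions~\ref{as:A} and~\ref{as:B} hold with $\lambda=\beta$ and $\phi=\one$. Hence, for every $\mu\in\M_f(D)$,
\[
e^{-\beta t}X_t\to W_\infty\,\tphi\,\ell\qquad\text{weakly, }P_\mu\text{-almost surely.}
\]
This includes the inward Ornstein--Uhlenbeck motion treated in \cite{EKW}. It also includes
\[
L=\tfrac12\Delta-\frac{\kappa\,x}{1+|x|^2}\cdot\nabla\quad\text{on }\R^d,\qquad\kappa>d/2.
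\]
Here $\tphi$ is proportional to $(1+|x|^2)^{-\kappa}$. The invariant law has polynomial tails, so this motion has no spectral gap.
\end{example}

\subsection{Bounded domains}

\begin{example}[Super-Wright--Fisher diffusion]
Take $D=(0,1)$, $L=\frac12x(1-x)\frac{d^2}{dx^2}$, $\Pi=0$, and constants $\alpha>0$ and $\beta>1$. The function $\phi(x)=6x(1-x)$ satisfies $L\phi=-\phi$, and
\[
L^\phi=\tfrac12x(1-x)\frac{d^2}{dx^2}+(1-2x)\frac{d}{dx}.
\]
The scale density $(x(1-x))^{-2}$ of $L^\phi$ is not integrable at either endpoint, and the speed density is proportional to $\phi$. So $L^\phi$ is positive recurrent, and Assumption~\ref{as:A} holds with $\lambda=\beta-1$ and $\tphi=\one$. Assumption~\ref{as:B} holds because $\phi$ is bounded. Theorem~\ref{thm:main} therefore recovers the result of \cite{EKW} that the conjecture of Fleischmann and Swart \cite{FS} is true for almost everywhere continuous test functions dominated by a multiple of $\phi$.
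\end{example}

\end{document}
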